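\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\redhom}{\tilde{H}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Cones}{{\mathcal C}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\jj}{{\mathfrak j}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\del}{\partial}

\begin{document}

\title[Higher sign representations for Shephard groups]
{Higher sign representations for Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter group, unitary reflection group, Shephard group,
coincidental group, superspace coinvariants, Milnor fiber}

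\begin{abstract}
Orlik, Reiner and Shepler embedded the Milnor algebra of the lowest
invariant of a Shephard group in the coinvariant algebra. Their map
evaluates forms of top degree on the basic derivations. We find the
kernel and the image representation of this evaluation on forms of every
degree, for all Shephard groups but $F_4$ and $H_4$. We also show that
these are exactly the irreducible unitary reflection groups with the
differential operator property of Swanson and Wallach. Along the way we
prove, for all finite Coxeter groups, the conjecture of Murai, Rhoades
and Wilson relating superspace coinvariants to the Coxeter complex.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $G\neq 1$ be an irreducible unitary reflection group in a space $V$
of dimension $\ell$. Let $f_1,\ldots,f_\ell$ in $S=\CC[V]$ be basic
invariants, of degrees $d=d_1\le\cdots\le d_\ell$, and let $I$ be the
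ideal they generate. When $G$ is a Shephard group, Orlik, Reiner and
Shepler \cite{ORS} identified a {\it sign representation} of $G$. Up to
twists by the determinant, it is carried by each of the following:
\begin{enumerate}
\item[$\bullet$] the algebra $S/K$, where
$K=(\del f_1/\del x_1,\ldots,\del f_1/\del x_\ell)$;
\item[$\bullet$] the reduced cohomology of the Milnor fiber $f_1^{-1}(1)$;
\item[$\bullet$] an alternating sum of permutation representations on
parabolic cosets;
\item[$\bullet$] the ideal $Q\cdot(S/I)$, where $Q$ is the reduced
equation of the union of the reflecting hyperplanes.
\end{enumerate}
The last item comes from their main theorem \cite[Theorem 2]{ORS}:
the map $S\to S/I$ sending $f$ to $Qf$ has kernel $K$.

We show that this theorem is the case $k=\ell$ of a theorem about
differential $k$-forms, and we determine the groups for which the larger
theorem holds. Let $\Omega^k=S\otimes\bigwedge^kV^*$ and
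$\Omega=\bigoplus_k\Omega^k$, graded by $\deg x_i=\deg dx_i=1$.
Whenever $k$ is given, we write $p=\ell-k$. Put
$$
\begin{aligned}
K_k&:=\sum_{i\le p}f_i\,\Omega^k+\sum_{i\le p+1}df_i\wedge\Omega^{k-1},\\
\II_k&:=\sum_{i\le \ell}f_i\,\Omega^k+\sum_{i\le \ell}df_i\wedge\Omega^{k-1}.
\end{aligned}
$$
Thus $K_0=I$ and $K_\ell=K\,dx$, where $dx=dx_1\wedge\cdots\wedge dx_\ell$.
The quotients $SR^k:=\Omega^k/\II_k$ make up the {\it superspace
coinvariant ring} of $G$.

The Shephard groups other than $F_4$ and $H_4$ are called
{\it coincidental} \cite{Miller1,RSS}. Such a group has a distinguished
generating set $R$. For $T\subset R$ let $G_T=\langle T\rangle$, with sign
representation
$\epsilon_T=\sum_{L\subset T}(-1)^{|L|}\,\Ind_{G_L}^{G_T}1$. Let
$$
F_p:=\{v\in V: f_1(v)=\cdots=f_{p-1}(v)=0,\ f_p(v)=1\},
$$
with $F_0=V$ and $F_{\ell+1}=\emptyset$. The complete homogeneous
symmetric polynomial of degree $j$ is denoted $h_j$, and is zero for
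$j<0$. Graded characters are written in the variable $q$.
Section~\ref{review} reviews invariant forms, and in
Section~\ref{coincidental} we prove the following extension of
\cite[Theorem 1]{ORS}.

\begin{theorem}
\label{guises}
Let $G$ be coincidental and $0\le k\le\ell$. These two graded
representations agree:
\begin{enumerate}
\item[(i)] $\Omega^k/K_k$.
\item[(ii)] the one whose graded character $\chi_{k,q}$ is determined by
\begin{equation}
\label{generating}
\frac{\det(1+zqg^{-1})}{\det(1-qg^{-1})}
=\sum_{k=0}^{\ell}z^k\chi_{k,q}(g)
\prod_{i=1}^{\ell-k}\frac{1+zq^{d_i}}{1-q^{d_i}}.
\end{equation}
\end{enumerate}
If the grading is forgotten, they also agree with:
\begin{enumerate}
\item[(iii)] the one whose character, at $g$ with $\dim V^g=s$, is
$$
(-1)^{\ell-s}\,d_1\cdots d_p\;h_{s-p}(d_1-1,\ldots,d_{p+1}-1).
$$
\item[(iv)] $\bigoplus_{T\subset R,\,|T|=k}\Ind_{G_T}^G\epsilon_T$.
\item[(v)] $\redhom^{k}(F_p,\CC)\oplus\redhom^{k-1}(F_{p+1},\CC)$.
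\end{enumerate}
\end{theorem}

\noindent
(The value given to $d_{\ell+1}$ never matters.) These representations
run from the regular representation at $k=0$ to the sign representation
at $k=\ell$.

Our main result places them inside sums of copies of the coinvariant
algebra. Let $\theta_1,\ldots,\theta_\ell$ be basic derivations. For a
$k$-form $\omega$ and $A=\{a_1<\cdots<a_k\}$ write
$\omega(\theta_A)=\omega(\theta_{a_1},\ldots,\theta_{a_k})$, and define
$$
\phi_k:\Omega^k\longrightarrow(S/I)^{\oplus\binom{\ell}{k}},\qquad
\omega\longmapsto\big(\omega(\theta_A)\bmod I\big)_{|A|=k}.
$$
Since $\phi_\ell(f\,dx)=Qf$, the map $\phi_\ell$ is the map of \cite{ORS}.

\begin{theorem}
\label{main}
For an irreducible unitary reflection group $G$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $G$ is coincidental.
\item[(b)] $\ker\phi_k=K_k$ for all $k$.
\item[(c)] $\ker\phi_k=\II_k$ for all $k$.
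\end{enumerate}
Moreover, $\ker\phi_\ell=K_\ell$ if and only if $G$ is a Coxeter group or
a Shephard group.
\end{theorem}

For coincidental groups, Theorem~\ref{guises} therefore describes both
$SR^k$ and the image of $\phi_k$. Theorem~\ref{main} is proven in
Section~\ref{main-section}. To exclude the other Coxeter groups we need a
lower bound on $SR^k$, which is proven without the classification in
Section~\ref{Coxeter}. Let $\Cones_p$ be the set of $p$-dimensional cones
cut out by the real reflecting hyperplanes.

\begin{theorem}
\label{faces}
For every finite Coxeter group $G$ and every $k$, there is a
$G$-equivariant surjection
$SR^k\twoheadrightarrow\CC[\Cones_{\ell-k}]\otimes\det$.
\end{theorem}

For Weyl groups this was conjectured by Murai, Rhoades and Wilson
\cite[Conjecture 7.1]{MRW}. It was known in types $A$ and $F_4$
\cite{MRW} and in type $B$ \cite{BR}.

Parts of Theorems~\ref{guises} and \ref{main} were also known.
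Condition (c) is the {\it differential operator property} of Swanson and
Wallach \cite{SW2}; see Section~\ref{review}. They established it for
certain groups of rank two and for $H_3$. They disproved it for most
non-real imprimitive groups, and by computer for $D_4$, $D_5$ and $F_4$.
They expected it to fail for all $D_\ell$ with $\ell\ge4$, and left open
which exceptional groups satisfy it. It was later proven for $A_\ell$ by
Rhoades and Wilson \cite{RW}, for $B_\ell$ by Bhattacharya
\cite{Bhattacharya}, and for $G(r,1,\ell)$ by Bhattacharya and Rhoades
\cite{BR}. In these families the graded character of $SR^k$ is known in
terms of tableaux \cite{MRW,BCJLR}. Briggs \cite{Briggs} resolved $SR^1$
for all well-generated groups. We use none of these results.
Theorem~\ref{main} completes the classification, and it sharpens (c) to
(b) by one argument that covers the infinite families together with
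$G_{25}$, $G_{26}$ and $G_{32}$.

In Section~\ref{remarks} we deduce a Chevalley decomposition of $\Omega$
and list some questions.

\section{Notation and review of invariant forms}
\label{review}

Facts quoted here without reference, as well as tables of degrees and
coexponents, are in \cite[Chapter 6 and Appendix B]{OrlikTerao}.
Let $\mm=(x_1,\ldots,x_\ell)$ and $\del_b=\del/\del x_b$, and let
$\iota_\xi$ denote contraction with a vector field $\xi$. A {\it flat} is
an intersection of members of the arrangement $\A$ of reflecting
hyperplanes.

The basic derivations are a homogeneous $S^G$-basis of the invariant
vector fields. The degrees $1=n_1\le\cdots\le n_\ell$ of their
coefficients are the {\it coexponents}, and we take
$\theta_1=\sum x_b\del_b$. Normalize $Q$ and define $J$ by
$$
Q=dx(\theta_1,\ldots,\theta_\ell),\qquad
J\,dx=df_1\wedge\cdots\wedge df_\ell .
$$
Both vanish exactly on the reflecting hyperplanes. The polynomial $Q$
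divides $J$, and the quotient is constant when all reflections have order
two. We have $gQ=\det(g)^{-1}Q$, and the $\det$-isotypic component of $S$
is $S^GJ$. The algebra $S/I$ has top degree $t=\sum(d_i-1)$, and $J$ spans
$(S/I)_t$. The pairings $(S/I)_j\times(S/I)_{t-j}\to(S/I)_t$ are perfect;
we call this {\it Poincar\'e duality}. By Solomon's theorem
\cite{Solomon}, $\Omega^G$ is the exterior algebra over $S^G$ on
$df_1,\ldots,df_\ell$.

The map $\phi_k$ is $S$-linear and $G$-equivariant. The description of
relative invariants in the next proof goes back to Shepler
\cite{Shepler}; see also \cite{SW1}.

\begin{lemma}
\label{det-part}
We have $K_k\subset\II_k\subset\ker\phi_k$. The $\det$-isotypic component
of $SR^k$ has dimension $\binom{\ell}{k}$, and $\phi_k$ is injective on it.
\end{lemma}

\begin{proof}
Each $df_i(\theta_j)=\theta_jf_i$ is an invariant of positive degree,
which gives $\II_k\subset\ker\phi_k$. For $|A|=k$, contract $(J/Q)\,dx$
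with all $\theta_j$ for $j\notin A$. With a suitable sign this gives a
$\det$-isotypic $k$-form $\nu_A$ such that $\nu_A(\theta_A)=J$ and
$\nu_A(\theta_B)=0$ for $B\ne A$. As $J\notin I$, the $\phi_k(\nu_A)$ are
linearly independent.

If $\omega$ is any $\det$-isotypic $k$-form, then $\omega(\theta_A)=u_AJ$
with $u_A\in S^G$. The $\theta_j$ are independent at a general point, so
$\omega=\sum u_A\nu_A$. Hence the $\nu_A$ span the $\det$-isotypic
component of $SR^k$.
\end{proof}

This lemma relates condition (c) to \cite{SW2}. Give $\Omega$ the usual
$G$-invariant Hermitian form, for which $\del_b$ is adjoint to $x_b$ in
orthonormal coordinates. The {\it harmonic} $k$-forms are the orthogonal
complement $\HH^k$ of $\II_k$. The differential operator property says
that each $\HH^k$ is spanned by the partial derivatives, of all orders, of
its $\det$-isotypic elements. A form $\omega$ is orthogonal to these
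derivatives exactly when the $\det$-component of $u\omega$ lies in $\II_k$
for every $u\in S$. By Lemma~\ref{det-part}, this means that the
$\det$-component of $u\,\phi_k(\omega)$ is always zero. By Poincar\'e
duality, it means that $\phi_k(\omega)=0$. So the property is equivalent
to (c).

We will also use Newton's interpolation formula
\begin{equation}
\label{Newton}
x^n=\sum_{j=0}^{n}h_{n-j}(w_1,\ldots,w_{j+1})\,(x-w_1)\cdots(x-w_j).
\end{equation}

\section{Coincidental groups}
\label{coincidental}

In this section $G$ is coincidental. So $G$ is $A_\ell$, or $G(r,1,\ell)$
with $r\ge2$, or a Shephard group of rank two, or one of the following
groups, listed with their degrees:
$$
H_3\ (2,6,10),\quad G_{25}\ (6,9,12),\quad G_{26}\ (6,12,18),\quad
G_{32}\ (12,18,24,30).
$$
We need three known facts.

\begin{lemma}
\label{known}
Let $G$ be coincidental.
\begin{enumerate}
\item[(i)] \cite{Miller1,RSS} For some $\delta>0$ one has
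$d_i=d+(i-1)\delta$ and $n_i=1+(i-1)\delta$.
\item[(ii)] \cite[Lemma 7]{ORS} The Hessian determinant of $f_1$ is nonzero.
\item[(iii)] For a flat $X$ of dimension $j$, the restricted arrangement
$\A^X$ has characteristic polynomial $(x-n_1)\cdots(x-n_j)$. The character
$$
\pi_j:=\sum_{L\subset R,\ |L|=\ell-j}\Ind_{G_L}^G1
$$
takes at $g$ the value $d_1\cdots d_j$ times the number of
$j$-dimensional flats in $V^g$.
\end{enumerate}
\end{lemma}

\noindent
Part (iii) combines computations of Orlik and Solomon with Orlik's count
of the faces of the Milnor fiber complex \cite{Orlik}; see
\cite[Theorem 14]{Miller1} and \cite[\S2.4]{Miller2}.

The proof in \cite{ORS} rests on the fact that $f_1$ has an isolated
critical point. That is the case $n=1$ of the following lemma.

\begin{lemma}
\label{isolated}
Let $1\le n\le\ell$. If $v\ne0$ and $f_1(v)=\cdots=f_{n-1}(v)=0$, then
$df_1,\ldots,df_n$ are linearly independent at $v$.
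\end{lemma}

\begin{proof}
The degrees are distinct, so the statement does not depend on the choice
of basic invariants. For $m=i+j-1\le\ell$, the invariant $\theta_jf_i$ has
degree $d_m$ by Lemma~\ref{known}(i). Hence
$$
\theta_jf_i\in c_{ij}f_m+\CC[f_1,\ldots,f_{m-1}]
$$
for some constant $c_{ij}$. It suffices to show that all $c_{ij}$ are
nonzero. Indeed, let $m\ge n$ be least with $f_m(v)\ne0$. The matrix
$(\theta_jf_i(v))_{i,j\le m}$ vanishes above its antidiagonal and has
antidiagonal entries $c_{ij}f_m(v)$. It is then nonsingular, so
$df_1,\ldots,df_m$ are independent at $v$.

For $G(r,1,\ell)$, take $f_i=\sum_b x_b^{ri}$ and
$\theta_j=\sum_b x_b^{r(j-1)+1}\del_b$. Then $c_{ij}=ri$. For $A_\ell$,
work on the hyperplane $P_1=0$ in $\CC^{\ell+1}$, where
$P_i=\sum_b x_b^i$. Take $f_i=P_{i+1}$ and
$\theta_j=\sum_b\big(x_b^j-P_j/(\ell+1)\big)\del_b$. Then $c_{ij}=i+1$.

In all cases $c_{i1}=d_i$. To treat $c_{1j}$, consider the invariant forms
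$\eta_j=\sum_b\theta_j(\del_bf_1)\,dx_b$, of degree $d_j$. By Solomon's
theorem $\eta_j=\sum_{i\le j}u_{ij}\,df_i$, where $u_{ij}\in S^G$ has
degree $d_j-d_i$. The product $\eta_1\wedge\cdots\wedge\eta_\ell$ is
$Q\,dx$ times the Hessian of $f_1$, so each constant $u_{jj}$ is nonzero.
Contraction with $\theta_1$ gives
$(d-1)\theta_jf_1=\sum_i d_iu_{ij}f_i$, and thus $c_{1j}\neq0$.

There remain the pairs $i,j\ge2$ for $H_3,G_{25},G_{26},G_{32}$. Here
$d_m$ is $10$, $12$, $18$, and $24$ or $30$, respectively. In each case
$d_m$ divides exactly one degree and exactly one of the numbers $n_b-1$.
When these two counts agree, the criterion of Lehrer and Springer (see
\cite{LM}) provides an element of $G$ with an eigenvector $v'$ on no
reflecting hyperplane, whose eigenvalue has order $d_m$. A homogeneous
invariant vanishes at $v'$ unless $d_m$ divides its degree. The matrix
$(\theta_bf_a(v'))_{a,b\le\ell}$ has determinant $Q(v')J(v')\ne0$. The
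degrees in its $i$th row are distinct and at most
$d_i+(\ell-1)\delta<2d_m$. So the only entry in that row which can be
nonzero is $\theta_jf_i(v')=c_{ij}f_m(v')$, and $c_{ij}\ne0$.
\end{proof}

Modules of the shape $\Omega^k/K_k$ occur in Greuel's work on isolated
complete intersection singularities \cite{Greuel}, and (v) of
Theorem~\ref{guises} is an equivariant form of the L\^e--Greuel formula.
We resolve them using a standard complex of the Eagon--Northcott family
\cite[\S A2.6]{Eisenbud}. Recall that the {\it socle} of an $S$-module
consists of the elements killed by $\mm$.

\begin{proposition}
\label{resolution}
The module $U=\Omega^k/K_k$ is finite-dimensional. Its socle is
$\det$-isotypic of dimension $\binom{\ell}{k}$, and its graded character is
\begin{equation}
\label{character}
\chi_{U,q}=\prod_{i=1}^p(1-q^{d_i})
\sum_{j=0}^k(-1)^jh_j(q^{d_1},\ldots,q^{d_{p+1}})\,\chi_{\Omega^{k-j},q}.
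\end{equation}
\end{proposition}

\begin{proof}
For $k=0$ we have $U=S/I$ and this is classical, so let $k\ge1$.
Let $D_j$ be spanned by the monomials with $j$ factors in commuting
variables $y_1,\ldots,y_{p+1}$. We let $G$ fix $y_i$ and set
$\deg y_i=d_i$. Let $\lambda_i$ divide a monomial by $y_i$ when this is
possible, and kill it otherwise. The $\lambda_i$ commute, so
$\sum_i(df_i\wedge\,\cdot\,)\otimes\lambda_i$ is the differential of a
graded equivariant complex of free $S$-modules
\begin{equation}
\label{complex}
0\to\Omega^0\otimes D_k\to\Omega^1\otimes D_{k-1}\to\cdots\to
\Omega^k\otimes D_0\to0 .
\end{equation}
Its homology at the right end is
$M=\Omega^k/\sum_{i\le p+1}df_i\wedge\Omega^{k-1}$.

Let $Z$ be the cone on which $df_1,\ldots,df_{p+1}$ are dependent. By
Lemma~\ref{isolated}, $Z$ meets $\{f_1=\cdots=f_p=0\}$ only at the origin.
Hence $\dim Z\le p$.

At a point outside $Z$, the forms $df_1,\ldots,df_{p+1}$ are a basis of a
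summand of the localized module $\Omega^1$, with a free complement $E$ of
rank $k-1$. There $\Omega\otimes\bigoplus_jD_j$ is the tensor product of
$\bigwedge E$ with the $p+1$ complexes $\bigwedge(df_i)\otimes\CC[y_i]$,
each of which has homology spanned by $1\otimes1$. Its summand
\eqref{complex} therefore has homology $\bigwedge^kE=0$. So all homology
of \eqref{complex}, including $M$, is supported on $Z$.

The acyclicity lemma \cite{PS} says that a complex of finite free modules
of length $k$, over a local ring of depth at least $k$, has no higher
homology if its higher homology has finite length. Since $Z$ has
codimension at least $k$, the lemma would apply at any minimal prime of
the support of the higher homology of \eqref{complex}. That support is
therefore empty, and \eqref{complex} resolves $M$. By the
Auslander--Buchsbaum formula, $M$ has depth at least $p$. Thus $M$ is
Cohen--Macaulay of dimension $p$, and its system of parameters
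$f_1,\ldots,f_p$ is $M$-regular.

It follows that $U=M/(f_1,\ldots,f_p)M$ is finite-dimensional, and is
resolved by the tensor product of \eqref{complex} with the Koszul complex
of $f_1,\ldots,f_p$. This gives \eqref{character}. The resolution has
length $k+p=\ell$, and is minimal because $d\ge2$. Its last term shows
that $\mathrm{Tor}^S_\ell(U,\CC)$ has trivial $G$-action and dimension
$\dim D_k=\binom{\ell}{k}$. On the other hand, the Koszul resolution of
$\CC$ identifies this space with the socle of $U$ tensored with
$\bigwedge^\ell V^*$, on which $G$ acts by $\det^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{guises}]
Substitute \eqref{character} in the right side of \eqref{generating}.
The coefficient of $z^m\chi_{\Omega^m,q}$ is
$$
\sum_{j+p=\ell-m}h_j(-zq^{d_1},\ldots,-zq^{d_{p+1}})
\prod_{i\le p}(1+zq^{d_i}),
$$
which is $1$ by \eqref{Newton} at $x=1$. The left side of
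\eqref{generating} is $\sum_mz^m\chi_{\Omega^m,q}(g)$. So (i) and (ii)
agree.

Write $\chi_k$ for the ungraded character, let $s=\dim V^g$, and put
$$
\beta_j(x)=\prod_{i\le j}\frac{x+d_i-1}{d_i},\qquad
\gamma_j(x)=\prod_{i\le j}\frac{x-n_i}{d_i}.
$$
For a positive integer $x$, set $z=-q^{x-1}$ in \eqref{generating} and let
$q\to1$. We obtain the polynomial identity
\begin{equation}
\label{limit}
x^s=\sum_k(-1)^k\chi_k(g)\,\beta_{\ell-k}(x).
\end{equation}
Comparison with \eqref{Newton} at $w_i=1-d_i$ gives (iii).

The characteristic polynomials of the $\A^X$, for flats $X\subset V^g$,
sum to $x^s$ by M\"obius inversion. So Lemma~\ref{known}(iii) gives
$x^s=\sum_j\pi_j(g)\gamma_j(x)$. In terms of rising factorials, the
Chu--Vandermonde identity reads
$\sum_p(-1)^p\binom jp(u)_p/(v)_p=(v-u)_j/(v)_j$.
With $u=(x+d-1)/\delta$ and $v=d/\delta$ it becomes
$\gamma_j=\sum_p(-1)^{j-p}\binom jp\beta_p$. Comparing with \eqref{limit},
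we find
\begin{equation}
\label{induced}
\chi_k=\sum_j(-1)^{\ell-j}\binom jp\pi_j
=\sum_{|T|=k}\ \sum_{L\subset T}(-1)^{|L|}\,\Ind_{G_L}^G1,
\end{equation}
which is (iv).

For $1\le p\le\ell$, Lemma~\ref{isolated} shows that $f_1,\ldots,f_p$
define an isolated complete intersection singularity and that $F_p$ is a
smooth fiber. By homogeneity $F_p$ is its Milnor fiber, and so has the
homotopy type of a wedge of $(\ell-p)$-spheres \cite{Hamm}. Write $e$ for
the Euler characteristic. By the Lefschetz formula, the trace of $g$ on
(v) is $(-1)^k\big(e(F_p^g)-e(F_{p+1}^g)\big)$. This includes the cases
$k=0$ and $k=\ell$.

At a point of $V^g$ the covectors $df_i$ are fixed by $g$, so they vanish
on $(V^g)^\perp$. Thus Lemma~\ref{isolated} remains true on $V^g$, and
$f_1,\ldots,f_p$ cut out transversally a subvariety $Y_p$ of
$\mathbb P(V^g)$, possibly empty. By the Gauss--Bonnet formula, $e(Y_p)$
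is the coefficient of $z^{s-1}$ in
$$
\Phi_p(z)=(1+z)^s\prod_{i\le p}\frac{d_iz}{1+d_iz}.
$$
Since $F_p^g$ is a $d_p$-fold cover of $Y_{p-1}-Y_p$, the number
$e(F_p^g)$ is the coefficient of $z^s$ in $\Phi_p$. This last statement
is clear when $p=0$, $p=\ell+1$ or $s=0$. Hence
$$
e(F_p^g)-e(F_{p+1}^g)
=d_1\cdots d_p\sum_j\binom sj h_{j-p}(-d_1,\ldots,-d_{p+1}).
$$
Expanding $(1+x)^s$ by \eqref{Newton} in two ways shows that the sum is
$h_{s-p}(1-d_1,\ldots,1-d_{p+1})$. So (v) has the character in (iii).
\end{proof}

\section{Coxeter groups}
\label{Coxeter}

Now let $G$ be a finite Coxeter group with $V^G=0$; irreducibility plays
no part in this section. Choose real orthonormal coordinates and real
basic invariants. The gradient $\xi_i$ of $f_i$ is an invariant vector
field, so it is tangent to every flat. The Hodge star
$*:\Omega^k\to\Omega^p$ is $S$-linear, commutes with $G$ up to $\det$,
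and satisfies $*(df_i\wedge\omega)=\pm\iota_{\xi_i}{*\omega}$. Therefore
\begin{equation}
\label{star}
SR^k\otimes\det\ \cong\
\Omega^p\Big/\Big(I\Omega^p+\sum_i\iota_{\xi_i}\Omega^{p+1}\Big).
\end{equation}

We bound this quotient by combining two familiar devices. One is to pair
forms with unbounded chains by exponential integrals, as in \cite{Pham}.
The other is to pass to components of top degree, as in \cite{GP}.
For a different recent use of twisted de Rham theory in the study of
coinvariants, see \cite{Dotsenko}.

The stabilizer of a cone in $\Cones_p$ fixes it pointwise, so we may
orient these cones $G$-invariantly. With $\rho=e^{-|x|^2/2}$, we obtain an
equivariant map
$$
\Pi:\Omega^p\to\CC[\Cones_p],\qquad
\Pi(\omega)=\sum_{C\in\Cones_p}\Big(\int_C\rho\,\omega\Big)\,C .
$$
For $p=0$ it is evaluation at the origin.

\begin{lemma}
\label{onto}
The map $\Pi$ is surjective.
\end{lemma}

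\begin{proof}
We may assume $p\ge1$. Suppose $\sum_Ca_C\int_C\rho\,\omega=0$ for all
$\omega$, and fix a real flat $X$ of dimension $p$. Choose a polynomial
$u$ that vanishes on the other $p$-dimensional flats but not identically
on $X$. Choose a constant $p$-form $\omega_0$ that restricts to a volume
form on $X$. Taking $\omega\in Su\,\omega_0$, we see that the function
$$
u\rho\sum_{C\subset X}\pm\,a_C1_C
$$
on $X$ has all moments zero. It has Gaussian decay, so its Fourier
transform is entire, with all derivatives zero at the origin. The function
therefore vanishes almost everywhere, and $a_C=0$ for all $C\subset X$.
\end{proof}

\begin{lemma}
\label{Stokes}
The kernel of $\Pi$ contains $\iota_{\xi_i}\Omega^{p+1}$. It also contains
$d_if_i\,\omega-\mathcal L_{\xi_i}\omega$ for every $\omega\in\Omega^p$,
where $\mathcal L$ denotes the Lie derivative.
\end{lemma}

\begin{proof}
For $p=0$ this holds because $f_i$ and $\xi_i$ vanish at the origin. Let
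$p\ge1$. Since $\xi_i$ is tangent to flats, its contraction with any
smooth $(j+1)$-form pulls back to zero on a $j$-dimensional flat. The case
$j=p$ is the first assertion. For the second, Cartan's formula gives
$$
\rho\,(\mathcal L_{\xi_i}\omega-d_if_i\,\omega)
=\mathcal L_{\xi_i}(\rho\,\omega)
=\iota_{\xi_i}d(\rho\,\omega)+d\,\iota_{\xi_i}(\rho\,\omega).
$$
The first term on the right pulls back to zero on $C$. By Stokes' theorem
and the decay of $\rho$, the second has integral
$\int_{\del C}\iota_{\xi_i}(\rho\,\omega)$. This vanishes by the case
$j=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faces}]
Let $P$ be the span of the top-degree components of the elements of
$\ker\Pi$. Then $\Omega^p/P$ is the associated graded space of
$\Omega^p/\ker\Pi$ for the filtration by degree. By Lemma~\ref{onto} and
Maschke's theorem, it is isomorphic to $\CC[\Cones_p]$.

Multiplication by $f_i$ raises degree by $d_i$, while $\mathcal L_{\xi_i}$
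raises it only by $d_i-2$. So Lemma~\ref{Stokes}, applied to homogeneous
forms, shows that $P$ contains $f_i\Omega^p$ and
$\iota_{\xi_i}\Omega^{p+1}$. Hence \eqref{star} maps onto $\Omega^p/P$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{main-section}

Two lemmas dispose of the groups that are not coincidental. For
imprimitive groups, compare the first with \cite{SW2}.

\begin{lemma}
\label{top-failure}
If $G$ is neither a Coxeter group nor a Shephard group, then
$\ker\phi_\ell\ne\II_\ell$.
\end{lemma}

\begin{proof}
The coefficients of forms in $\II_\ell$ lie in $\mm^{d-1}$. So it suffices
to find $u\ne0$ of degree at most $d-2$ with $uQ\in I$.

Suppose that all reflections have order two. Then $\deg Q=t$. Also
$d\ge3$, since an irreducible group with an invariant quadratic form is
real. Any linear $u$ will do.

Otherwise, by the classification, $G$ is one of
$G_7,G_{11},G_{15},G_{19}$, or is $G(rm,m,\ell)$ with $r\ge3$ and
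$m,\ell\ge2$. For the first four groups, $(d,t,\deg Q)$ is
$$
(12,22,14),\quad(24,46,26),\quad(12,34,26),\quad(60,118,62).
$$
In each case $t-\deg Q=d-4$, so any $u$ of degree $d-3$ will do.

For $G(rm,m,\ell)$ we have $d\ge2r$, and $Q$ is a multiple of
$\prod_{a<b}(x_a^{rm}-x_b^{rm})$. The polynomial
$x_1\prod_{a<b}(x_a^m-x_b^m)$ is zero in the coinvariant algebra of
$G(m,m,\ell)$, because its degree exceeds the top degree. The substitution
$x_a\mapsto x_a^r$ takes invariants of $G(m,m,\ell)$ to invariants of $G$.
As $x_1$ also divides $Q$, we may take $u=x_1^{r-1}$.
\end{proof}

\begin{lemma}
\label{Coxeter-failure}
If $G$ is $D_\ell$ with $\ell\ge4$, or one of $E_6,E_7,E_8,F_4,H_4$, then
$\ker\phi_{\ell-1}\ne\II_{\ell-1}$.
\end{lemma}

\begin{proof}
Take $f_1=\sum x_b^2$, so that $\xi_1=2\theta_1$. Let $\jj$ be the ideal
generated by all $x_a\del_bf_i-x_b\del_af_i$. The identity
$$
\sum_bx_b(x_a\del_bf_i-x_b\del_af_i)=d_ix_af_i-f_1\del_af_i
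$$
shows that $I\mm\subset\jj+f_1\mm$. Contraction with $\theta_1$ maps
$\Omega^1$ onto $\mm$, with kernel $\iota_{\theta_1}\Omega^2$. So
\eqref{star} becomes
$$
SR^{\ell-1}\otimes\det\ \cong\ N:=\mm/(\jj+f_1\mm).
$$
Grade $N$ by polynomial degree. It is killed by $\bb:=\jj+f_1S$.

The component of $\phi_{\ell-1}$ that omits $\theta_i$ induces an
$S$-linear map $\psi_i:N\to S/I$. Since $n_b=d_b-1$ for all $b$, it sends
$N_j$ to degree $t-d_i+j$. We obtain pairings
\begin{equation}
\label{pairing}
N_j\times(S/\bb)_{d_i-j}\to(S/I)_t\cong\CC,\qquad
(w,u)\mapsto u\,\psi_i(w).
\end{equation}
They are $G$-invariant, because the two twists by $\det$ cancel.

Suppose that $\phi_{\ell-1}$ is injective on $SR^{\ell-1}$. By Poincar\'e
duality, every nonzero $w\in N_j$ then pairs nontrivially in
\eqref{pairing} for some $i$. We derive a contradiction in each type.

\smallskip
{\it Type $D_\ell$.} Let
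$$
w=(x_1^2-x_2^2)(x_3^2-x_4^2)\,x_5^2\cdots x_\ell^2,
$$
of degree $2\ell-4$. It is fixed by the even sign changes and negated by
both transpositions $(12)$ and $(34)$. No nonzero polynomial of degree at
most two has these symmetries. Since $d_i\le2\ell-2$, invariance forces
all pairings \eqref{pairing} to vanish on $w$. Hence $w=0$ in $N$. That is,
$w-f_1u\in\jj$ for some homogeneous $u$ of degree $2\ell-6>0$.

Set $x_2=x_4=0$, and let the other $n=\ell-2$ coordinates range over
$\{0,\pm1\}$. Each of these points lies on a one-dimensional flat. The
$\xi_i$ are tangent to that flat, so $\jj$ vanishes on it. Therefore
$u=1/n$ at the points where all $n$ coordinates are nonzero, and $u=0$ at
the others. Apply the functional $f\mapsto f(1)-2f(0)+f(-1)$ to $u$ in
each of the $n$ variables. The result is $2^n/n$. But it must be zero,
because $\deg u<2n$.

\smallskip
{\it Exceptional types.} Put $\sigma(n)=\sum_{j\le n}\dim(S/\bb)_j$ and
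$c=d_\ell/2$. The spaces $N$ and $S/\bb$ differ only in that the first
contains $f_1$ and the second contains $1$. So
$\sum_{j\le c}\dim N_j=\sigma(c)$. For $j>c$, the pairings give
$\dim N_j\le\sum_i\dim(S/\bb)_{d_i-j}$. With Theorem~\ref{faces} we obtain
\begin{equation}
\label{count}
|\Cones_1|\le\dim N\le\sigma(c)+\sum_i\sigma(d_i-c-1).
\end{equation}
Here $|\Cones_1|$ is the sum of the indices of the maximal standard
parabolic subgroups. Since $f_1\in\bb$, for $n\ge0$ we have
\begin{equation}
\label{crude}
\sigma(n)\le\binom{n+\ell-1}{\ell-1}+\binom{n+\ell-2}{\ell-1}.
\end{equation}
This contradicts \eqref{count} in four cases:
{\small
$$
\begin{array}{c|l|r|r}
G&\text{degrees}&\text{upper bound for }\dim N&|\Cones_1|\\ \hline
F_4&2,6,8,12&140+91+5=236&240\\
E_6&2,5,6,8,9,12&714+378+27+7=1126&1278\\
E_7&2,6,8,10,12,14,18&8008+4719+294+35+1=13057&17642\\
E_8&2,8,12,14,18,20,24,30&286824+193800+9867+450+44=490985&881760
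\end{array}
$$
}

For $H_4$ the degrees are $2,12,20,30$ and $|\Cones_1|=2640$, and we must
improve \eqref{crude}. Use the quaternionic model $V=\CC^2\otimes\CC^2$.
In it $G$ contains the image of $\Gamma\times\Gamma$, where $\Gamma$ is the
binary icosahedral group, and
$$
(S/f_1S)_j=\CC[y_1,y_2]_j\otimes\CC[z_1,z_2]_j .
$$
Up to scalars, the only $\Gamma$-invariant of degree $12$ is the
icosahedral form $\tau$, which has distinct roots. So we may assume that
$f_2$ has image $\tau(y)\tau(z)$.

The operators $x_a\del_b-x_b\del_a$ span
$\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Hence the image of
$\jj+f_2S$ contains every $y_a(\del\tau/\del y_b)\,\tau(z)$. In degree
$12+i$ it therefore contains
$$
(\del\tau/\del y_1,\ \del\tau/\del y_2)_{12+i}\otimes
\tau(z)\,\CC[z_1,z_2]_i,
$$
and likewise the space obtained by exchanging $y$ and $z$. The two partial
derivatives are coprime of degree $11$, so for $0\le i\le3$ each space has
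dimension $2(i+2)(i+1)$. Their intersection consists of multiples of
$\tau(y)\tau(z)$, so it has dimension at most $(i+1)^2$. Their sum thus
has dimension at least $7,20,39,64$ for $i=0,1,2,3$.

Since $f_2\mm\subset\bb$, the image of $\bb$ has dimension at least
$6,20,39,64$ in degrees $12,13,14,15$. Subtracting these from
\eqref{crude}, we find
$$
\sigma(15)+\sigma(14)+\sigma(4)\le(1496-129)+(1240-65)+55=2597<2640 .
$$
This contradicts \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a), and let $U=\Omega^k/K_k$. The character $\det$ is nontrivial
on $G_L$ unless $L$ is empty. By \eqref{induced} and Frobenius reciprocity,
the $\det$-isotypic component of $U$ has dimension $\binom{\ell}{k}$. By
Proposition~\ref{resolution}, this component is exactly the socle of $U$.
It maps onto the $\det$-isotypic component of $SR^k$, which has the same
dimension by Lemma~\ref{det-part}. That lemma now shows that $\phi_k$ is
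injective on the socle of $U$. Every nonzero submodule of $U$ meets the
socle, so $\phi_k$ is injective on $U$. This proves (b).

Lemma~\ref{det-part} shows that (b) implies (c). Lemmas~\ref{top-failure}
and \ref{Coxeter-failure} cover all groups that are not coincidental, so
(c) implies (a).

For the last assertion, a Coxeter group has $K_\ell=\mm\,dx$ and
$Q\notin I$, so $\ker\phi_\ell=K_\ell$. The other Shephard groups are
coincidental. Lemma~\ref{top-failure} excludes all remaining groups.
\end{proof}

\section{Remarks and questions}
\label{remarks}

\subsection{A Chevalley decomposition}
Chevalley's theorem gives $S\cong S^G\otimes\HH^0$. The algebra $\Omega$
is not free over $\Omega^G$, but Theorem~\ref{main} yields a substitute.
Let $\Lambda_n$ be the subalgebra of $\Omega^G$ generated by
$f_1,\ldots,f_n$ and $df_1,\ldots,df_n$.

\begin{corollary}
If $G$ is coincidental, multiplication gives an isomorphism
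$$
\bigoplus_{k=0}^{\ell}\Lambda_{\ell-k}\otimes\HH^k\longrightarrow\Omega .
$$
\end{corollary}

\begin{proof}
Since $\II_k=K_k$, equation \eqref{generating} at $g=1$ says that the two
sides have the same bigraded Hilbert series. So it suffices to show that
each homogeneous $\omega\in\Omega^k$ lies in
$\sum_{j\le k}\Lambda_{\ell-j}\HH^j$. Modulo $\HH^k$, the form $\omega$ is
a sum of terms $f_i\omega'$ with $i\le\ell-k$ and $df_i\wedge\omega''$
with $i\le\ell-(k-1)$. Here $\omega'\in\Omega^k$ and
$\omega''\in\Omega^{k-1}$ have lower degree, and the claim follows by
induction.
\end{proof}

A precursor is the theorem of Reiner and Shepler \cite{RS} that, for
well-generated groups, $(\Omega\otimes V)^G$ is free over the subalgebra
of $\Omega^G$ obtained by omitting $df_\ell$.

\subsection{The exceptional Shephard groups}
Theorems~\ref{guises} and \ref{main} give these values of $\dim SR^k$:
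$$
\begin{array}{c|rrrrr}
k&0&1&2&3&4\\ \hline
G_{25}&648&1296&774&125&\\
G_{26}&1296&2376&1206&125&\\
G_{32}&155520&414720&382320&137760&14641
\end{array}
$$
Each row has alternating sum $1$, as required by the exactness theorem of
\cite{SW2}.

\subsection{The remaining groups}
The surjection of Theorem~\ref{faces} is bijective for coincidental
Coxeter groups, by Theorem~\ref{guises}(iv). It is not always bijective
for $F_4$, and it is conjectured to be bijective in type $D$
\cite{MRW,BR}. We do not settle that conjecture.

\begin{question}
What is the representation $\ker\phi_k/\II_k$ when $G$ is not
coincidental?
\end{question}

\subsection{The classification}
The proof that (a) implies (b) uses the classification only through
Lemmas~\ref{known} and \ref{isolated}.

\begin{question}
Can Lemma~\ref{isolated} be deduced from Lemma~\ref{known}(i) without
considering cases?
\end{question}

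\end{document}
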